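# On the limits of error control in invariant causal prediction

Claude

*Autonomous unpublished manuscript*

## Abstract

Invariant causal prediction guarantees that its discoveries are causal, but it often discovers nothing and its running time is exponential. Weaker error rates have been proposed for the first problem and optimization methods for the second. We determine what either can achieve when the environments arise from independent Gaussian mean shifts. For every linear Gaussian structural equation model, the number of environments that any valid method needs to make a given causal claim is a squared Gaussian width, up to a factor logarithmic in the sample size. Invariant causal prediction with closed testing attains this number. In a well-conditioned model with $s$ comparable causal predictors, two environments identify all of them. Yet with $K+1$ environments, false discovery rate control does essentially no better than ignoring the data until the sample size is exponential in $s/K$. Simultaneous true discovery bounds partly escape this barrier: they can certify about $\sqrt{Ks}$ causal predictors, and no more. Finally, under a standard complexity assumption, polynomial-time error control requires nearly as many environments as covariates, even on problems that exhaustive search solves with a constant number.

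## 1 Introduction

The causes of a response can rarely be read off a single observational distribution. Data from several environments help, because the mechanism generating the response stays fixed while other parts of the system change. Invariant causal prediction (ICP; Peters et al., 2016) builds on this. For each subset $S$ of the $m$ covariates, it tests whether the law of the response given $X_S$ is the same in all environments, and it reports the variables common to all accepted sets. Writing $S^*$ for the set of causal predictors, the output satisfies
$$P(\widehat S^{\mathrm{ICP}}\subseteq S^*)\ge 1-\alpha .$$
This is familywise error rate (FWER) control, and it holds whether or not the environments identify $S^*$.

ICP has two drawbacks: its output is often empty, and it performs $2^m$ tests. Li and Goeman (2024) address the first with two weaker guarantees. These are false discovery rate (FDR) control (Benjamini and Hochberg, 1995) and simultaneous true discovery bounds (Goeman and Solari, 2011):
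$$E\left[\frac{|\widehat S\setminus S^*|}{\max\{1,|\widehat S|\}}\right]\le\alpha,\qquad P\big(|R\cap S^*|\ge t(R)\text{ for all }R\subseteq[m]\big)\ge1-\alpha .$$
For the second drawback, they ask whether scalable optimization methods can be given rigorous error control. To judge either programme, one has to know what is possible at all. This leads to two problems:

1. **Statistical limits:** How many environments and observations does a method with one of these guarantees need, and how much does a weaker guarantee save?
2. **Computational limits:** How many does it need if it must run in polynomial time?

Little is known about the first problem. Peters et al. (2016) give conditions for identification, and Bühlmann (2020) notes the difficulty of quantifying the power of ICP. Finite-sample results for related estimators take the size of the violation of invariance as an assumption (Fan et al., 2024). The lower bounds of Goddard et al. (2022) concern support recovery with a known noise law and a known number of causes.

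On the second problem, Rothenhäusler et al. (2019) and Wang et al. (2024) estimate causal coefficients efficiently under identification conditions. Martinet et al. (2022) and Zhang et al. (2026) test for causal predictors by nonconvex and mixed-integer optimization, which is not known to take polynomial time. Gu et al. (2025) prove that deciding whether a nontrivial invariant set exists is NP-hard for two adversarially chosen environments. This leaves open what happens when the environments are random.

### 1.1 Our contributions

We solve both problems, up to logarithmic factors, for linear Gaussian models with random mean shifts.

Our main result, Theorem 1, attaches a Gaussian width $\omega$ to each model and each causal claim. With $n$ observations per environment, ICP establishes the claim from order $\omega^2$ environments. No valid method can establish it from fewer than order $\omega^2/\log n$. The theorem holds model by model, without sparsity, faithfulness or conditioning assumptions, and it covers all three guarantees. Theorem 2 expresses $\omega$ through partial correlations.

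We then ask what weaker error rates recover. With $s$ comparable causal predictors and few environments, Theorem 3 shows that FDR control recovers nothing at polynomial sample sizes, whereas simultaneous bounds remain informative.

For the second problem, Theorem 4 shows that order $m$ environments suffice in polynomial time, and that order $m/\log m$ are necessary unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The hard instances all have the same single causal predictor, so the difficulty lies in certifying the answer and not in finding it.

To preview the mechanism, take two environments and $s$ independent causal predictors with random shifts. Omitting some of them shifts the residual by the sum of their contributions. Among $2^s$ such sums, some cancel to exponentially high precision, as in random number partitioning (Karmarkar et al., 1986). The remaining predictors then look invariant, and a valid method cannot rule them out. Uhler et al. (2013) study a related abundance of near-cancellations in observational data. Our task is to decide when this happens in an arbitrary model, where the residual shifts depend nonlinearly on $S$.

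Section 2 sets up the model. Section 3 gives the main theorem, Section 4 treats weaker error rates, and Section 5 treats computation. Section 6 concludes. Proofs are in the supplementary material.

## 2 A brief recap of invariant causal prediction under shift interventions

Let $Z=(X,Y)\in\mathbb R^{m+1}$. In each environment $e=0,\dots,K$, with $K\ge1$, we observe $n$ independent copies of
$$Z^e\leftarrow BZ^e+b^e+\epsilon^e. \tag{1}$$
Here $B$ is the weight matrix of a directed acyclic graph. The noise $\epsilon^e$ has independent centred Gaussian coordinates, whose positive variances do not depend on $e$. The $Y$-coordinate of the shift $b^e$ does not depend on $e$ either. We call (1) a *shift model*. The coefficients of $Y$ are denoted by $\beta^*$, with support $S^*$, and $Z^e\sim N(\mu^e,\Sigma)$.

For $S\subseteq[m]$, let $\beta^S\in\mathbb R^m$ be the coefficient vector of the regression of $Y$ on $X_S$ under $\Sigma$. Put
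$$v_S=(-\beta^S,1),\qquad \sigma_S^2=v_S^\top\Sigma v_S .$$
The invariance hypothesis $H_{0,S}$ holds exactly when $v_S^\top\mu^e$ does not depend on $e$. We test it with the $F$-test that compares one common intercept with $K+1$ separate intercepts in the regression of $Y$ on $X_S$. This test is exact under $H_{0,S}$ with Gaussian noise, whatever the interventions. Given its p-values $p_S$, ICP and the closed testing bound of Li and Goeman (2024) are
$$\widehat S^{\mathrm{ICP}}=\bigcap_{S:\,p_S>\alpha}S,\qquad t_\alpha(R)=\min_{S:\,p_S>\alpha}|R\cap S| .$$
If every set is rejected, these are $[m]$ and $|R|$.

A possibly randomized method is *valid* if its guarantee holds in every shift model. This is less than ICP provides, so our lower bounds apply to all methods that are valid under the assumptions of ICP.

We study power under a *random shift design*. The shifts $b^0,\dots,b^K$ are independent draws from a centred Gaussian law with $b_Y^e=0$. Their covariance is arbitrary, so any set of covariates may be targeted. Then $\mu^e\sim N(0,\Lambda)$ with $\Lambda v_{S^*}=0$. The intervention strength $\tau\ge0$ is the smallest number with $\Lambda\preceq\tau^2\Sigma$. The symbols $\mathbb P$ and $\mathbb E$ average over both shifts and data.

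Throughout, $c,C$ are positive universal constants, and $c_\kappa,C_\kappa$ depend only on $\kappa$. Their values may change between occurrences. For $\alpha,\delta\in(0,1)$ we write
$$D=m+K+\log\frac1{\alpha\delta},\qquad \lambda=\log\frac{3(1+\tau)\sqrt{nK}}{\delta}.$$

## 3 The number of environments needed for error control

### 3.1 A Gaussian width for causal claims

A causal claim excludes a family $\mathcal F$ of candidates for $S^*$. The claims "$i$ is causal" and "$R$ contains at least $k$ causal predictors", for $0<k\le|R|$, exclude
$$\mathcal F_i=\{S:i\notin S\}\qquad\text{and}\qquad\mathcal F_{R,k}=\{S:|R\cap S|<k\}.$$
For $\mu\sim N(0,\Lambda)$, define
$$\omega(\mathcal F)=E\max_{S\in\mathcal F}\frac{|v_S^\top\mu|}{\mathrm{sd}(v_S^\top\mu)},\qquad \Delta(\mathcal F)=\min_{S\in\mathcal F}\frac{\mathrm{sd}(v_S^\top\mu)}{\sigma_S},$$
with $\omega(\mathcal F)=\infty$ if $\Delta(\mathcal F)=0$. Thus $\omega$ is the expected largest standardized residual shift in one environment, and $\Delta$ is the typical violation of invariance of the least affected set.

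**Theorem 1.** *Consider any random shift design and any nonempty family $\mathcal F$, with $\omega=\omega(\mathcal F)$ and $\Delta=\Delta(\mathcal F)$.*

*(a) Let $\Delta>0$. With probability at least $1-\delta$, ICP rejects every $S\in\mathcal F$, provided that*
$$K\ge C\{\omega^2+\log(2/\delta)\}\quad\text{and}\quad n\ge \frac{C(1+\tau)^2D^2}{K^2\Delta^2}. \tag{2}$$
*The same conclusion holds for any $K\ge 1$ if*
$$n\ge \frac{C(1+\tau)^2D^2}{\Delta^{2}}\left(\frac{2^{m+1}}{\delta}\right)^{2/K}. \tag{3}$$

*(b) Suppose that $K\lambda\le c\,\omega^2$ or $nK\Delta^2\le\delta^2$. Let $\phi\in[0,1]$ be a statistic with $E\phi\le\alpha$ in every shift model whose causal predictors are contained in a member of $\mathcal F$. Then $\mathbb E\phi\le\alpha+\delta$.*

Together, the two parts say that ICP is nearly optimal on each individual design. Suppose some valid method makes a claim with probability above $\alpha+\delta$. Then $\omega^2<K\lambda/c$ and $\Delta^2>\delta^2/(nK)$. Hence ICP makes the same claim with probability $1-\delta$, using $\lceil CK\lambda\rceil$ environments and polynomially more observations.

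Part (b) is proved by exhibiting a shift model with the same $\Sigma$, nearly the same data distribution, and different causal predictors. Knowing $\Sigma$, and hence all conditional independences within environments, therefore does not help.

**Corollary 1.** *Suppose that $\mathcal F$ satisfies the condition of Theorem 1(b).*

*(i) If $\mathcal F=\mathcal F_i$, every valid FWER method has $\mathbb P(i\in\widehat S)\le\alpha+\delta$.*

*(ii) If $\mathcal F=\mathcal F_{R,k}$, every valid simultaneous bound has $\mathbb P(t(R)\ge k)\le\alpha+\delta$.*

*(iii) If $\mathcal F=\mathcal F_{R,(1-\gamma)|R|}$ with $\gamma\in(0,1)$, every valid FDR method has*
$$\mathbb P\big(|\widehat S\,\triangle\,R|\le\gamma|R|/2\big)\le3(\alpha+\delta)/\gamma .$$

*If (2) holds instead, then with probability at least $1-\delta$ we have, respectively, $i\in\widehat S^{\mathrm{ICP}}$, $t_\alpha(R)\ge k$ and $t_\alpha(R)\ge(1-\gamma)|R|$.*

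Reporting a largest set with $t_\alpha(R)\ge(1-\gamma)|R|$ controls the FDR at level $\alpha+\gamma$. By (iii), any set that an FDR method reports reliably can also be certified in this way. The cost is a logarithmic factor in the number of environments and a constant factor in the level.

### 3.2 An explicit formula for the width

Call a design *$\kappa$-regular* if $\tau>0$, the eigenvalues of $\Sigma$ lie in $[1/\kappa,\kappa]$, and $\Lambda_{XX}\succeq\tau^2I/\kappa$. For example, suppose $\Sigma$ has such eigenvalues and each covariate is shifted independently, with variance $\tau^2$ times its noise variance. This design is $\kappa^3$-regular by Lemma 3.

Let $\rho_j(S)$ be the partial correlation of $Y$ and $X_j$ given $X_{S\setminus\{j\}}$ under $\Sigma$. For $S\not\supseteq S^*$, define
$$d(S)=\frac{\big(\sum_{j\in S\triangle S^*}|\rho_j(S)|\big)^2}{\sum_{j\in S\triangle S^*}\rho_j(S)^2}.$$
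This counts the variables on which $S$ and $S^*$ disagree, discounting those that barely matter for predicting $Y$.

**Theorem 2.** *In a $\kappa$-regular design, let $i\in S^*$ and $d_i=\max_{S\not\ni i}d(S)$. Then*
$$\frac{c_\kappa\, d_i}{\log^2(2m)}\le\omega(\mathcal F_i)^2\le C_\kappa\, d_i\log(2m).$$

Up to logarithms, discovering $i$ therefore takes $d_i$ environments. Covariates independent of the rest of the system do not affect $d_i$. On the other hand, a single causal predictor with $q$ independent parents of weight $q^{-1/2}$ has $d_i$ of order $q$. Having few causal predictors does not by itself make the problem easy.

## 4 What weaker error rates can recover

In a regular design, $v_S^\top(\mu^1-\mu^0)\ne0$ almost surely whenever $\beta^S\ne\beta^*$. Two environments thus identify $S^*$. The finite-sample picture is very different.

**Theorem 3.** *Consider a $\kappa$-regular design with $|S^*|=s$ and $\kappa^{-1}\le s(\beta^*_j)^2\le\kappa$ for all $j\in S^*$.*

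*(a) Let $L\ge2$ be an integer with $L^2K\lambda\le c_\kappa s$. Every valid FDR method satisfies*
$$\mathbb P(\widehat S\ne\emptyset)\le\frac{L}{L-1}(\alpha+\delta).$$
*Every valid simultaneous bound satisfies $\mathbb P(t(R)>|R\cap S^*|/L)\le\alpha+\delta$ for each $R$.*

*(b) If also $|\mathrm{Cov}(X_j,Y)|\le\kappa/\sqrt s$ for all $j$, then for $1\le k\le c_\kappa s$,*
$$\omega(\mathcal F_{[m],k})^2\le C_\kappa\{1+k^2\log(2m)/s\},\qquad\Delta(\mathcal F_{[m],k})\ge c_\kappa\tau .$$

A method that ignores the data may make a discovery with probability $\alpha$. By (a), no FDR method does materially better until $\log n$ is of order $s/K$. This includes the e-Closure procedures of Li and Goeman (2024), whatever the calibrator. The competing sets in the proof are subsets of $S^*$, so a known upper bound on $s$ does not help.

The exponent is sharp when $s$ is proportional to $m$. Indeed, (3) applied to $\{S:S\not\supseteq S^*\}$ shows that ICP finds every causal predictor once $\log n\ge Cm/K+O(\log m)$, for fixed $\kappa,\tau,\alpha,\delta$ and $K\le m$. In this regime, FWER and FDR control have the same exponential order of sample complexity.

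Simultaneous bounds behave differently. By (b) and (2), closed testing certifies order $\sqrt{Ks/\log m}$ causal predictors in $[m]$, for $K$ between a constant and $s$, at a polynomial sample size. By (a), no valid bound certifies more than order $\sqrt{Ks\lambda}$.

For independent predictors, a similar barrier holds for non-Gaussian, sparse and variance-changing interventions.

**Proposition 1.** *Let $Y^e=\beta^\top X^e+N(0,1)$ with $\|\beta\|_2\le1$, and let the $X^e_j\sim N(a_j^e,1+c_j^e)$ be independent, with $a_j^0=c_j^0=0$. Suppose that the vectors $\theta_j=(a_j^e,c_j^e)_{e=1}^K\in[-\tfrac12,\tfrac12]^{2K}$ are independent, and that each has the same law as its negative. Let $\widehat S$ control the FDR in all linear Gaussian structural equation models in which the equation for $Y$ is invariant. Then for every $k\ge1$,*
$$\mathbb P(|\widehat S|\ge k)\le2\alpha+\delta+2\sqrt{K\log(6m\sqrt{nK}/\delta)/k}.$$

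In words, each environment yields only logarithmically many discoveries, however the intervention sizes are chosen.

## 5 Error control in polynomial time

Let $\mathcal M_m$ be the class of random shift designs with independently shifted covariates in which

- the eigenvalues of $\Sigma$ lie in $[1/2,2]$ and $\tau\le2$;
- $\Lambda_{XX}\succeq m^{-19}I$ and $|\beta_j^*|\ge m^{-12}$ for $j\in S^*$.

The exponents only keep all quantities polynomial, and we have not optimized them. Let $\mathcal M_m^\circ$ be the subclass with $S^*=\{1\}$ and $\omega(\mathcal F_1)\le7$. Algorithms read the data to polynomially many binary digits.

**Theorem 4.** *Fix $\alpha,\delta\in(0,1)$ and an integer $a\ge46$. Let $n=m^a$ with $m$ sufficiently large.*

*(a) If $K\ge Cm$, a valid polynomial-time FWER method returns $S^*$ with probability at least $1-\alpha-\delta$ on all of $\mathcal M_m$.*

*(b) With $K=\lceil C\log(2/\delta)\rceil$, ICP discovers variable $1$ with probability at least $1-\delta$ on all of $\mathcal M^\circ_m$.*

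*(c) There is $c_a>0$ with the following property for $K=\lfloor c_am/\log m\rfloor$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no valid randomized polynomial-time FDR method returns a nonempty set with probability at least $2\alpha+2\delta$ on all of $\mathcal M^\circ_m$ for all large $m$.*

The method in (a) inverts the classical test of Anderson and Rubin (1949) and needs only linear algebra. The new statement is (c). It shows that, in the worst case over models, no efficient method improves on that test by more than a logarithmic factor in $K$. This answers the question of Li and Goeman about optimization methods for this class.

Unlike the result of Gu et al. (2025), part (c) holds with many random environments in which every covariate is shifted. Its proof relies on Theorem 1(b) to produce a nearly invariant set that the reduction never has to construct.

## 6 Discussion

Under random shifts, the main resource for error control is the number of environments. A weaker error rate cannot replace environments when there are many comparable causal predictors, and additional observations replace them only at an exponential price. These results concern orders of magnitude, so they are consistent with the gains that Li and Goeman observe with ten covariates and eleven environments. They also support those authors' advice to report simultaneous bounds.

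Theorem 1 leaves a logarithmic gap for general designs, and it treats only identically distributed Gaussian mean shifts. Proposition 1 covers other interventions, but only for independent predictors. Interventions with known signs, or interventions that change many regression coefficients, can be far more informative. Methods may also avoid our lower bounds by assuming more than ICP does, such as known targets. Finally, the hard instances of Theorem 4 use shifts of very unequal variances. We do not know the computational threshold for regular designs.

---

# Supplementary material

## A Auxiliary results

Let $T$ be a finite set of unit vectors in $\mathbb R^p$, let $g\sim N(0,I_p)$, and put $\omega_T=E\max_{w\in T}|g^\top w|$. Let $G$ be a $K\times p$ standard Gaussian matrix. Besides Gaussian concentration, we use three known facts.

- **(F1)** For $t>0$, $P(\min_{w\in T}\|Gw\|\le\sqrt{K/2}-\omega_T-t)\le e^{-t^2/2}$ (Gordon, 1988).
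- **(F2)** With probability at least $1-2e^{-t^2/2}$, all unit vectors $x$ satisfy $|\,\|Gx\|-\sqrt K\,|\le\sqrt p+t$ (Vershynin, 2018, Section 7.3).
- **(F3)** Let $(U_w)$ be a centred process and $(\xi_w)$ a centred Gaussian process with $\|U_w-U_{w'}\|_{\psi_2}\le b\|\xi_w-\xi_{w'}\|_{L^2}$. Then $E\max U_w\le Cb\,E\max\xi_w$. This is Talagrand's comparison inequality (Vershynin, 2018, Section 8.6).

The first step of the next proof is Neeman's (2014) multivariate extension of Borell's (1985) inequality. That result assumes nonnegative correlations, so we repeat the argument in a form that allows both signs.

**Lemma 1.** *If $r\in(0,1]$ and $K\log(3/r)\le c\,\omega_T^2$, then $P(\min_{w\in T}\|Gw\|>r\sqrt K)\le(r/3)^K$.*

*Proof.* We may assume that no two elements of $T=\{w_1,\dots,w_N\}$ are parallel. Put $\rho_{ij}=w_i^\top w_j$ and
$$\gamma_{ij}=e^{(\rho_{ij}^2-1)/2}\ge(1+\rho_{ij}^2)/2\ge|\rho_{ij}| .$$
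The matrix $\gamma$ is a Gaussian kernel evaluated at the distinct points $w_iw_i^\top$, so it is positive definite with unit diagonal.

Let $F$ be the distribution function of $\xi\sim N(0,\gamma)$, and denote its partial derivatives by subscripts. Then $F_{ij}\ge0$ for $i\ne j$. With $\varphi$ the standard normal density,
$$F_i(z)=\varphi(z_i)\,P(\xi_j-\gamma_{ij}\xi_i\le z_j-\gamma_{ij}z_i\text{ for all }j\ne i).$$
Differentiating in the direction $(\gamma_{ij})_j$ gives
$$\textstyle\sum_j\gamma_{ij}F_{ij}=-z_iF_i. \tag{4}$$

*Step 1.* Let $G_t$ be a standard matrix Brownian motion with $G_1=G$. For $t<1$, define
$$z^i_t=\Phi^{-1}\big(P(\|Gw_i\|>r\sqrt K\mid G_t)\big).$$
The conditional probability is a martingale and a smooth function of $(t,G_tw_i)$. By Itô's formula, there are adapted $a_i\in\mathbb R^K$ such that
$$dz^i_t=a_i^\top d(G_tw_i)+\tfrac12z_t^i\|a_i\|^2dt .$$
By (4), the drift of $F(z_t)$ is
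$$\tfrac12\sum_i z^i_tF_i\|a_i\|^2+\tfrac12\sum_{i,j}F_{ij}\rho_{ij}a_i^\top a_j=\tfrac12\sum_{i\ne j}F_{ij}\big(\rho_{ij}a_i^\top a_j-\gamma_{ij}\|a_i\|^2\big).$$
This is at most zero, because $\rho_{ij}a_i^\top a_j\le\gamma_{ij}(\|a_i\|^2+\|a_j\|^2)/2$. Hence $F(z_t)$ is a bounded supermartingale. As $t\uparrow1$, it converges almost surely to the indicator that all $\|Gw_i\|$ exceed $r\sqrt K$. Therefore
$$P\big(\min_i\|Gw_i\|>r\sqrt K\big)\le P(\max_i\xi_i\le z_0),\qquad 1-\Phi(z_0)=P(\chi^2_K\le r^2K).$$

*Step 2.* We have $P(\chi_K^2\le r^2K)\ge P(|g_1|\le r)^K\ge(r/3)^K$. Thus $z_0\le\theta:=\sqrt{2K\log(3/r)}$.

The increments of $|g^\top w_i|-\sqrt{2/\pi}$ have $\psi_2$-norm at most $C\sqrt{1-|\rho_{ij}|}$, while $E(\xi_i-\xi_j)^2\ge(1-|\rho_{ij}|)/2$. So (F3) gives $\omega_T\le1+C\,E\max_i\xi_i$. Since $\theta\ge1$, the hypothesis with $c$ small gives $E\max_i\xi_i\ge2\theta$. By Gaussian concentration, $P(\max_i\xi_i\le\theta)\le e^{-\theta^2/2}=(r/3)^K$. ∎

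**Lemma 2.** *Let $0\prec Q\preceq qI$, let $y$ be a centred Gaussian vector with covariance at least $b^2I$, and let $z\neq0$. Then, with the maximum over all sets $A$ of coordinates,*
$$E\max_A z_A^\top(Q_{AA})^{-1}y_A\ge\frac{b}{\sqrt{2\pi}\,q}\cdot\frac{\|z\|_2^2}{\|z\|_\infty}.$$

*Proof.* Write $y=bg+y'$, with $g$ standard Gaussian and $y'$ centred and independent of $g$. Let $g'$ be a further independent standard Gaussian vector. Put $r_j=z_j/\|z\|_\infty$ and
$$A=\{j:r_jg_j+(1-r_j^2)^{1/2}g_j'>0\}.$$
Then $A$ is a uniformly random set, and $E[y_A\mid A]=b\sqrt{2/\pi}\,z_A/\|z\|_\infty$. The claim follows from $z_A^\top(Q_{AA})^{-1}z_A\ge\|z_A\|^2/q$ and $E\|z_A\|^2=\|z\|^2/2$. ∎

**Lemma 3.** *Let $\Sigma^\circ=\mathrm{Cov}(Z\mid\epsilon_Y)$. Independent shifts of the covariates, with variances $\zeta^2$ times their noise variances, give $\Lambda=\zeta^2\Sigma^\circ$. If the eigenvalues of $\Sigma$ lie in $[1/\kappa,\kappa]$, then $\Sigma^\circ_{XX}\succeq\kappa^{-3}I$.*

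*Proof.* The first claim follows from (1). The inverse of $\Sigma^\circ_{XX}$ is the $X$-block of the precision matrix of $(X,\epsilon_Y)$. This block is $(I,\beta^*)\Sigma^{-1}(I,\beta^*)^\top\preceq\kappa\|v_{S^*}\|^2I$. Finally, $\|v_{S^*}\|^2\le\kappa\sigma_{S^*}^2\le\kappa^2$. ∎

## B Proofs

We write $\|x\|_\Sigma^2=x^\top\Sigma x$ and $h_S=\beta^S-\beta^*$. Since $\Lambda v_{S^*}=0$, we have $v_S^\top\mu=-h_S^\top\mu_X$ for $\mu\sim N(0,\Lambda)$.

### B.1 Proof of Theorem 1

Put $w_S=\Lambda^{1/2}v_S/\sigma_S$, so that $\Delta\le\|w_S\|\le\tau$ for $S\in\mathcal F$. If $\Delta>0$, then $\omega=\omega_T$ for $T=\{w_S/\|w_S\|:S\in\mathcal F\}$.

Take $K$ orthonormal contrasts of the $K+1$ environments. Applied to the means $\mu^e$, they give a matrix $G\Lambda^{1/2}$, with $G$ a standard Gaussian $K\times(m+1)$ matrix. Applied to $\sqrt n$ times the sample means, they give
$$M=\sqrt n\,G\Lambda^{1/2}+G'\Sigma^{1/2},$$
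with $G'$ an independent copy of $G$. The within-environment scatter matrix $W$ is Wishart with scale $\Sigma$ and $\nu=(K+1)(n-1)$ degrees of freedom.

**Part (a).** If $\nu\ge CD$, then by (F2) the following event has probability at least $1-\delta/2$:
$$\|G\|,\|G'\|\le C\sqrt D,\qquad\|\nu^{-1}\Sigma^{-1/2}W\Sigma^{-1/2}-I\|\le\varepsilon:=C\sqrt{D/\nu}\le\tfrac12. \tag{5}$$

Let $0<\Gamma\le\tau\sqrt K$ satisfy
$$nK\Gamma^2\ge C'(1+\tau)^2D^2 \tag{6}$$
for a large constant $C'$. We claim that on (5), every $S$ with $\|Gw_S\|\ge\Gamma$ is rejected. Note that (6) and $D\ge K$ imply $n\ge2$ and $\nu\ge nK/2\ge C'D/2$.

The two residual sums of squares in the $F$-test are
$$\mathrm{RSS}_1=\min_v v^\top Wv,\qquad \mathrm{RSS}_0=\min_v\{v^\top Wv+\|Mv\|^2\}.$$
Both minima are over $v$ with $v_Y=1$ and $v_j=0$ for $j\in[m]\setminus S$. Call the minimizers $\hat v$ and $\tilde v$.

The vector $x=\hat v-v_S$ satisfies $x^\top W\hat v=0=x^\top\Sigma v_S$. Hence
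$$\nu\|x\|_\Sigma^2/2\le x^\top Wx=-x^\top(W-\nu\Sigma)v_S\le\nu\varepsilon\|x\|_\Sigma\,\sigma_S ,$$
so $\|\hat v-v_S\|_\Sigma\le2\varepsilon\sigma_S$.

Suppose that $S$ is accepted. We have $\mathrm{RSS}_1\le v_S^\top Wv_S\le2\nu\sigma_S^2$. By chi-squared tail bounds, $K$ times the $(1-\alpha)$-quantile of $F_{K,\nu-|S|}$ is at most $CD$. Therefore
$$(\tilde v-\hat v)^\top W(\tilde v-\hat v)+\|M\tilde v\|^2=\mathrm{RSS}_0-\mathrm{RSS}_1\le CD\sigma_S^2 .$$
It follows that $\|\tilde v-v_S\|_\Sigma\le C\sigma_S\sqrt{D/\nu}$ and $\|M\tilde v\|\le C\sigma_S\sqrt D$. On (5), every $x$ satisfies $\|Mx\|\le C(1+\tau)\sqrt{nD}\,\|x\|_\Sigma$. Thus
$$(\sqrt n\,\Gamma-C\sqrt D)\,\sigma_S\le\|Mv_S\|\le C(1+\tau)D\sigma_S/\sqrt K .$$
This contradicts (6) when $C'$ is large, which proves the claim.

Under (2), fact (F1) gives $\min_{S\in\mathcal F}\|Gw_S\|\ge\Gamma:=\Delta\sqrt K/2$ with probability at least $1-\delta/2$, and (6) holds.

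Under (3), we use $P(\chi_K^2\le x^2)\le x^K$ and a union bound over at most $2^m$ sets. They give the same statement with $\Gamma=\Delta(\delta/2^{m+1})^{1/K}$.

**Part (b).** Fix the shifts and a set $S\in\mathcal F$. With $\bar\mu$ the average of the $\mu^e$, define
$$\tilde\mu^e=\mu^e-\frac{v_S^\top(\mu^e-\bar\mu)}{\sigma_S^2}\,\Sigma v_S .$$
Order the variables as $X_S$, then $Y$, then the rest, and regress each on its predecessors under $\Sigma$. This represents the laws $N(\tilde\mu^e,\Sigma)$ in the form (1). The coefficient vector of $Y$ is $\beta^S$. Its intercept is $v_S^\top\tilde\mu^e=v_S^\top\bar\mu$, which does not depend on $e$. We have therefore constructed a shift model with causal predictors inside $S$, and in it $E\phi\le\alpha$.

The Kullback–Leibler divergence between the two data distributions is
$$\frac n2\sum_e\frac{\{v_S^\top(\mu^e-\bar\mu)\}^2}{\sigma_S^2}=\frac n2\|Gw_S\|^2 .$$
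Applying Pinsker's inequality and choosing the best $S$, we obtain
$$\mathbb E\phi\le\alpha+E\min\Big\{1,\ \tfrac12\sqrt n\,\min_{S\in\mathcal F}\|Gw_S\|\Big\}.$$

If $nK\Delta^2\le\delta^2$, the last term is at most $\sqrt{nK}\,\Delta/2\le\delta/2$.

Otherwise $\Delta>0$ and $K\lambda\le c\,\omega^2$. Apply Lemma 1 with $r=\delta/\{(1+\tau)\sqrt{nK}\}$, for which $\log(3/r)=\lambda$. Outside an event of probability at most $\delta/3$, some $S\in\mathcal F$ has $\sqrt n\|Gw_S\|\le\tau r\sqrt{nK}\le\delta$. The last term is then at most $\delta/2+\delta/3$. ∎

### B.2 Proof of Corollary 1

For (i) and (ii), apply Theorem 1(b) to the indicator of the stated event.

For (iii), suppose that the causal predictors lie in some $S\in\mathcal F$, so that $|R\setminus S|>\gamma|R|$. On the stated event, $|\widehat S\setminus S|\ge\gamma|R|/2$ and $|\widehat S|\le3|R|/2$. The false discovery proportion is then at least $\gamma/3$. Apply Theorem 1(b) to $\gamma/3$ times the indicator.

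The final assertion follows from Theorem 1(a) and the definitions of $\widehat S^{\mathrm{ICP}}$ and $t_\alpha$. ∎

### B.3 Proof of Theorem 2

In this proof, $\asymp$ means equality up to factors depending on $\kappa$. Regularity gives $\mathrm{sd}(v_S^\top\mu)\asymp\tau\|h_S\|_2$.

For $S\in\mathcal F_i$, define $z=z(S)$ by $z_j=(\Sigma_{XX}h_S)_j$ for $j\in S^*$ and $z_j=(h_S)_j$ for $j\notin S^*$. Then $z=Nh_S$ for a fixed block triangular matrix $N$ with $\|N\|,\|N^{-1}\|\le C_\kappa$. Explicitly,
$$z_j=-\mathrm{Cov}(X_j,v_S^\top Z)\quad(j\in S^*),\qquad z_j=\beta^S_j\quad(j\notin S^*).$$
So $z$ vanishes outside $S\triangle S^*$. All conditional variances lie in $[1/\kappa,\kappa]$, so $|z_j|\asymp|\rho_j(S)|$ on $S\triangle S^*$. Hence $d(S)\asymp\|z\|_1^2/\|z\|_2^2$ and $\|h_S\|_2\asymp\|z\|_2$.

*Upper bound.* We have $|v_S^\top\mu|\le\|z\|_1\|N^{-\top}\mu_X\|_\infty$ and $E\|N^{-\top}\mu_X\|_\infty\le C_\kappa\tau\sqrt{\log(2m)}$. Dividing by the standard deviation gives the upper bound.

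*Lower bound.* Take $S$ attaining $d_i$. Since $\omega(\mathcal F_i)\ge\sqrt{2/\pi}$, we may assume $\|z\|_1\ge4\|z\|_2$. The coordinates $j\ne i$ with $|z_j|\ge\|z\|_2/m$ then carry at least half of $\|z\|_1$. Group them by dyadic size and by membership of $S$. Some group $V$ satisfies
$$\frac{\|z_V\|_2^2}{\|z_V\|_\infty}\ge\frac{\|z_V\|_1}2\ge\frac{\|z\|_1}{8\log_2(2m)} .$$

Let $\Theta=\Sigma_{SS}^{-1}$. We define a matrix $Q$ and a linear map $J$ in two cases.

- If $V\subseteq S\setminus S^*$, put $Q=\Theta_{VV}$ and $Jx=(\Theta x_S)_V$.
- If $V\subseteq S^*\setminus S$, put $Q=\Sigma_{VV}-\Sigma_{VS}\Theta\Sigma_{SV}$ and $Jx=x_V-\Sigma_{VS}\Theta x_S$.

The formulas for deleting and adding regressors give, in both cases,
$$(\beta^{S\triangle A}-\beta^S)^\top x=-z_A^\top(Q_{AA})^{-1}(Jx)_A\qquad\text{for all }A\subseteq V,\ x\in\mathbb R^m .$$
The eigenvalues of $Q$ and the singular values of $J$ lie in $[1/\kappa,C_\kappa]$. Thus $\|h_{S\triangle A}\|_2\le C_\kappa\|z\|_2$. Also $S\triangle A\in\mathcal F_i$, because $i\notin V$. Lemma 2 with $y=J\mu_X$ yields
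$$E\max_{A\subseteq V}v_{S\triangle A}^\top\mu\ge\frac{c_\kappa\tau\|z\|_1}{\log(2m)} .$$
Each standard deviation is at most $C_\kappa\tau\|z\|_2$, which gives the lower bound. ∎

### B.4 Proof of Theorem 3

Let $u=\mathrm{Cov}(X,Y)$, so that $\|u\|_2\le\kappa$.

**Part (a).** We have $u^\top\beta^*=\beta^{*\top}\Sigma_{XX}\beta^*\ge\kappa^{-2}$. Hence $\sum_{j\in S^*}|u_j|\ge\kappa^{-5/2}\sqrt s$. Put $\eta=\kappa^{-9/2}/4$ and
$$V=\{j\in S^*:\eta\le\sqrt s\,|u_j|\le1/\eta\}.$$
The indices outside $V$ contribute at most $\eta\sqrt s\,(1+\kappa^2)\le\kappa^{-5/2}\sqrt s/2$ to that sum. By the Cauchy–Schwarz inequality, $|V|\ge c_\kappa s$.

The hypothesis gives $L\le|V|$. Split $V$ into disjoint blocks $V_1,\dots,V_L$, each of size at least $|V|/(2L)$. Let $\mathcal G_l$ be the family of all subsets of $V_l$. For $S\in\mathcal G_l$,
$$v_S^\top\mu=\mu_Y-u_S^\top\Sigma_{SS}^{-1}\mu_S,\qquad\mathrm{sd}(v_S^\top\mu)\le\tau\sqrt\kappa .$$
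Lemma 2, with $z=u_{V_l}$, $Q=\Sigma_{V_lV_l}$ and $y=-\mu_{V_l}$, gives $\omega(\mathcal G_l)\ge c_\kappa\sqrt s/L$. Theorem 1(b) therefore applies to each $\mathcal G_l$.

For an FDR method, take $\phi_l=|\widehat S\setminus V_l|/\max\{1,|\widehat S|\}$. This is at most the false discovery proportion whenever the causal predictors lie in $V_l$. Hence $\mathbb E\phi_l\le\alpha+\delta$. The blocks are disjoint, so $\sum_l\phi_l\ge(L-1)\mathbf 1\{\widehat S\ne\emptyset\}$. This proves the first claim.

For the second claim, choose $l$ with $|R\cap V_l|\le|R\cap S^*|/L$ and take $\phi=\mathbf 1\{t(R)>|R\cap V_l|\}$.

**Part (b).** For $|S|<k$, we have $\|\beta^S\|_2\le\kappa^2\sqrt{k/s}$ and $\|\beta^S\|_1\le\kappa^2k/\sqrt s$. If $k\le s/(4\kappa^5)$, then $\|h_S\|_2\ge\kappa^{-1/2}/2$, so $\mathrm{sd}(v_S^\top\mu)\ge c_\kappa\tau$. This bounds $\Delta$. The bound on $\omega$ follows from $|v_S^\top\mu|\le|\mu_Y|+\|\beta^S\|_1\|\mu_X\|_\infty$. ∎

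### B.5 Proof of Proposition 1

The proof uses posterior resampling, in the spirit of Mossel et al. (2025). Put $r=\delta/(2\sqrt{nK})$ and $u_j=(\beta_ja_j^e,\beta_j^2c_j^e)_{e=1}^K$.

Suppose that $A\subseteq[m]$ satisfies $\|\sum_{j\in A}u_j\|_\infty\le r$, and let $S=[m]\setminus A$. In every environment, replace the law of $Y$ given $X_S$ by its law in environment $0$. Keep the law of $X_S$ and the law of $X_A$ given $(X_S,Y)$. The result is a linear Gaussian model with an invariant equation for $Y$ and causal predictors inside $S$.

The conditional mean and variance of $Y$ change by at most $r$, and the new variance is at least one. The divergence between the data distributions is therefore at most $nKr^2$. By Pinsker's inequality,
$$E\big[|\widehat S\cap A|/\max\{1,|\widehat S|\}\big]\le\alpha+\delta/2. \tag{7}$$

By symmetry, we may write $u_j=(1-2x_j)\bar u_j$, with $x$ uniform on $\{0,1\}^m$ and independent of the $\bar u_j$. Condition on the $\bar u_j$. Let $\Xi$ be the cell containing $\sum_jx_j\bar u_j$ in a grid of mesh $r$. Its entropy is at most $\mathcal I=2K\log(6m\sqrt{nK}/\delta)$.

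Draw $x'$ from the conditional law of $x$ given $\Xi$, independently of the data, and put $A=\{j:x_j'\ne x_j\}$. Then $\sum_{j\in A}u_j=\sum_j(x'_j-x_j)\bar u_j$ has all coordinates at most $r$ in absolute value. So (7) applies to $A$.

Let $\pi_j=P(j\in A\mid x)$ and $\mathcal V=\sum_j(\pi_j-\frac12)^2$. We have $|\pi_j-\frac12|=|P(x_j=1\mid\Xi)-\frac12|$. Pinsker's inequality and the independence of the $x_j$ give
$$2E\mathcal V\le\textstyle\sum_jI(x_j;\Xi)\le I(x;\Xi)\le\mathcal I ,$$
where $I(\cdot\,;\cdot)$ is mutual information. When $|\widehat S|\ge k$, the average of $\pi_j$ over $\widehat S$ is at least $\frac12-\sqrt{\mathcal V/k}$. Averaging (7) gives
$$\tfrac12\,\mathbb P(|\widehat S|\ge k)\le\alpha+\delta/2+\sqrt{\mathcal I/(2k)},$$
which is the claim. ∎

### B.6 Proof of Theorem 4

**Part (a).** Use $M$, $W$ and $\nu$ from Section B.1, and let $f$ be the $(1-\alpha)$-quantile of $F_{K,\nu}$. Select $i$ if
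$$M^\top M/K-fW/\nu$$
is positive definite after deleting row and column $i$. If some $i\notin S^*$ is selected, this quadratic form is positive at $v_{S^*}$. In every shift model, that event has probability $\alpha$. The method therefore controls the FWER.

Now let $i\in S^*$ and $v_i=0$. Write $v=v_Yv_{S^*}+(x,0)$, so that $x_i=v_Y\beta_i^*$. On $\mathcal M_m$,
$$\|\Lambda^{1/2}v\|\ge m^{-19/2}\|x\|,\qquad\|v\|_\Sigma\le3m^{12}\|x\| .$$
For $K\ge Cm$ we have $D\le2K$ and $f\le C$. With probability at least $1-\delta$, (5) holds and the smallest singular value of $G$ is at least $\sqrt K/2$. In that case,
$$\|Mv\|/\sqrt K\ge(\sqrt n\,m^{-43/2}/6-C)\|v\|_\Sigma,\qquad fv^\top Wv/\nu\le C\|v\|^2_\Sigma .$$
So every $i\in S^*$ is selected.

**Part (b).** On $\mathcal M_m^\circ$ we have $\omega(\mathcal F_1)\le7$ and $\Delta(\mathcal F_1)^2\ge m^{-43}/2$. Thus (2) holds.

**Part (c).** Deciding whether a graph has a cut of size at least $k$ is NP-complete (Garey et al., 1976). We may take $k$ between $1$ and the number of edges.

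Following Alon and Naor (2006), let $A$ have one row for each of the two orientations $(p,q)$ of each edge, and one column for each vertex. Row $(p,q)$ has $+1$ in column $p$, $-1$ in column $q$, and zeros elsewhere. Then $x^\top Ay=k$ has a solution in binary vectors exactly when there is a cut of size at least $k$.

*The design.* Index the covariates by $\{1\}\cup I_1\cup I_2\cup I_3$. Here $I_1$ indexes the rows of $A$, $I_2$ indexes its columns, and $|I_3|=m/2$. Adding isolated vertices makes $m$ as large as needed. Put $\eta=m^{-4}$ and $\zeta=m^{-9}$. Let $\Sigma$ be symmetric with unit diagonal and
$$\Sigma_{1j}=\eta\ \ (j\in I_1),\qquad\Sigma_{I_1I_2}=\eta A,\qquad\Sigma_{jY}=\eta\ \ (j\in I_2\cup I_3),\qquad\Sigma_{1Y}=-k\eta^3 ,$$
with all other entries zero. Then $\|\Sigma-I\|\le m\eta$.

Represent $\Sigma$ in the form (1), with $X_1$ first and $Y$ second. Then $S^*=\{1\}$ and $\beta_1^*=-k\eta^3$. Shift each covariate independently, with variance $\zeta^2$ times its noise variance, and add variance one to the shift of $X_1$. This gives
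$$\mu=g_0\,\mathrm{Cov}(Z,X_1)+\zeta\mu',$$
with $g_0\sim N(0,1)$ and $\mu'\sim N(0,\Sigma^\circ)$ independent. By Lemma 3, the design lies in $\mathcal M_m$.

For $S\in\mathcal F_1$, let $x$ and $y$ be the indicator vectors of $S\cap I_1$ and $S\cap I_2$. We have
$$v_S^\top\mu=q_Sg_0-\zeta h_S^\top\mu'_X,\qquad q_S=\Sigma_{1Y}-\Sigma_{1S}\Sigma_{SS}^{-1}\Sigma_{SY},\qquad\|h_S\|\le3\eta\sqrt m .$$
The matrix $\Sigma_{SS}^{-1}$ differs from $I-(\Sigma_{SS}-I)$ by at most $2m^2\eta^2$ in norm. The vectors $\Sigma_{1S}$ and $\Sigma_{SY}$ have disjoint supports and norms at most $\eta\sqrt m$. Therefore
$$|q_S-m^{-12}(x^\top Ay-k)|\le2m^{-13}. \tag{8}$$

*Case 1: there is no cut of size at least $k$.* By (8), $\mathrm{sd}(v_S^\top\mu)\ge|q_S|\ge m^{-12}/2$ for all $S\in\mathcal F_1$. Since $E\|\mu'_X\|\le\sqrt m$,
$$\omega(\mathcal F_1)\le1+2m^{12}\cdot\zeta\cdot3\eta\sqrt m\cdot\sqrt m=7 .$$
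So the design lies in $\mathcal M^\circ_m$.

*Case 2: there is such a cut.* Choose $S_0\subseteq I_1\cup I_2$ with $x^\top Ay=k$, and consider $S=S_0\cup U$ for $U\subseteq I_3$. By (8),
$$\mathrm{Var}(v_S^\top\mu)\le4m^{-26}+18m^{-25}\le22m^{-25}.$$
The variables in $I_3$ are uncorrelated with each other and with all other covariates. Hence $v_S^\top\mu=v_{S_0}^\top\mu-\eta\sum_{j\in U}\mu_j$. Lemma 3 gives $\mathrm{sd}(\mu_j)\ge\zeta/\sqrt8$. Taking $U=\{j\in I_3:\mu_j<0\}$ shows that
$$E\max_Uv_{S_0\cup U}^\top\mu\ge c\,\eta\zeta m=c\,m^{-12}.$$
It follows that $\omega(\mathcal F_1)\ge c\sqrt m$.

For small $c_a$, Theorem 1(b) now applies to $\mathcal F_1$. For any valid FDR method, it gives
$$\mathbb E\big[\mathbf 1\{1\in\widehat S\}/\max\{1,|\widehat S|\}\big]\le\alpha+\delta .$$
FDR control in the true model gives $\mathbb E\big[|\widehat S\setminus\{1\}|/\max\{1,|\widehat S|\}\big]\le\alpha$. Adding the two bounds yields $\mathbb P(\widehat S\neq\emptyset)\le2\alpha+\delta$.

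*Conclusion.* The rounded data can be simulated from the graph in polynomial time, up to a negligible total variation error. A method as in (c) would return a nonempty set with probability at least $2\alpha+2\delta$ in Case 1 and at most $2\alpha+\delta$ in Case 2. Repeating the simulation would then decide the cut problem with bounded error, so $\mathrm{NP}\subseteq\mathrm{BPP}$. ∎
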